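\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[Optimal Nash error in games of capacity expansion]{Approximate Nash Equilibria of Optimal Order in Mean-Field Games of Finite-Fuel Capacity Expansion}
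\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $N$-player games of capacity expansion of Campi, De Angelis, Ghio and Livieri, who proved that reflection at the mean-field boundary is an $O(N^{-1/2})$-Nash equilibrium if that boundary is Lipschitz. For a volatility bounded away from zero, and under moment conditions, we improve the error to $O(1/N)$. No regularity of the boundary, Lipschitz continuity of the profit or monotonicity of the interaction is required. If unused fuel is not charged in full at the horizon, we obtain $O(1/N)$ for constant volatility and $O(N^{-1+\delta})$, for every $\delta>0$, in general. The order $1/N$ is optimal, and it can fail if the volatility is merely positive.
\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs), which go back to \cite{HMC} and \cite{LL}, replace a symmetric game with many players by one optimisation problem and a consistency condition. Their usual justification is that the MFG strategy, when adopted by $N$ players, leaves each of them a gain of at most $\eps_N$ from a unilateral deviation. Comparing the population average with its limit typically gives $\eps_N=O(N^{-1/2})$. For regular controls and smooth data the order $1/N$ appears in \cite{KTY}.

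With singular controls the optimal strategy is a reflection at a free boundary, whose regularity is hard to establish. General existence results for such MFGs are given by \cite{FH} and \cite{HTZ}. Approximate equilibria are constructed by \cite{CGL}, with error $O(N^{-1/2})$ for controls of bounded velocity, and by \cite{CDF} in stationary models. The closest work to this paper is \cite{CDGL}, henceforth CDGL. They solve a MFG of capacity expansion whose drift increases with the interaction term (their Theorem 2.5). Assuming that the optimal boundary is Lipschitz, they obtain $\eps_N=O(N^{-1/2})$ (their Theorem 4.2). Continuity of the boundary and an integral equation for it were later established by \cite{DLG}. To our knowledge the bound on $\eps_N$ has not been improved.

\subsection{Model description}
Player $j\in\{1,\dots,N\}$ has a price $X^j$ and chooses a non-decreasing capacity $Y^j$ with values in $[0,1]$. The prices follow
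\begin{equation}\label{eq:N}
\ud X^j_t=a(X^j_t,m^N_t)\ud t+\sigma(X^j_t)\ud W^j_t,\qquad m^N_t=\frac1N\sum_{i=1}^NY^i_t,
\end{equation}
where $(W^1,\dots,W^N)$ is a Brownian motion and the pairs $(X^j_0,Y^j_{0-})$ are i.i.d.\ with law $\nu$. She maximises $\E[F(X^j,Y^j)]$, where
\begin{equation}\label{eq:F}
F(X,Y)=\int_0^Te^{-rt}f(X_t,Y_t)\ud t-c_0\int_{[0,T)}e^{-rt}\ud Y_t-c_1e^{-rT}(1-Y_{T-}).
\end{equation}
Here $r\ge0$, $c_0>0$, and $c_1\in[0,c_0]$ is a charge on unused fuel. Investing at time $T$ never increases the payoff, so we exclude it.

The parameter $c_1$ is there for the following reason. The boundary of CDGL equals $1$ at time $T$, so their control pays for all remaining fuel at the horizon. It is the optimal control for $c_1=c_0$. The payoff displayed in their paper has $c_1=0$, in which case that last payment is a pure loss and the optimal boundary is a different one. We treat both cases.

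\subsection{Contribution and methodology}
Our main result, Theorem \ref{thm:main}, gives $\eps_N\le C/N$ for every MFG solution if $c_1=c_0$ or $\sigma$ is constant. In the remaining case it gives $\eps_N\le C_\delta N^{-1+\delta}$, and we do not know whether $\delta$ can be removed. We drop the Lipschitz conditions on the boundary and on $f$, as well as the monotonicity of $a$ in $m$. Thus competitive markets, where aggregate capacity depresses prices, are included. In exchange we ask for more moments than CDGL and for $\inf\sigma>0$. Theorem \ref{thm:sharp} shows that the order $1/N$ is attained in their goodwill model, and that the error can be almost $N^{-1/2}$ if one only assumes $\sigma>0$.

The idea is that a player faces a drift error of size $N^{-1/2}$, and that ignoring a drift error should only cost its square. Such estimates normally rest on strong concavity, which we do not assume. We obtain the quadratic cost from the noise instead. The control problem splits into stopping problems, and for each of them we bound the sensitivity of the value to the drift by the square root of the value. A change of measure then transfers this estimate to the $N$-player game. Girsanov's theorem was used to handle irregular mean-field interactions by \cite{CL}, \cite{La} and \cite{Ja}, and Lemma \ref{lem:conc} is in the spirit of the last two papers.

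\subsection{Organization of the paper}
Section \ref{sec:set} states the results and Section \ref{sec:mfg} solves the MFG. Section \ref{sec:stab} contains the stability estimate. Section \ref{sec:N} proves the upper bound on $\eps_N$ and the matching lower bound. The example with degenerating volatility is in the Appendix.

\subsection{Frequently used notations}
Filtrations satisfy the usual conditions, initial data are $\cF_0$-measurable, and $\E_0=\E[\,\cdot\,|\cF_0]$. A control is \emph{admissible} if it is an adapted, non-decreasing, right-continuous process $(Y_t)_{0\le t<T}$ with values in $[Y_{0-},1]$. We let $\cM$ be the set of non-decreasing right-continuous maps $[0,T)\to[0,1]$. The stochastic exponential at time $T$ is $\cE(\cdot)$. Constants $C$ may change from line to line and never depend on $N$. By \emph{comparison} we mean the comparison theorem for one-dimensional SDEs \citep[Theorem VI.1.1]{IW}.

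\section{The mean-field game: setting and main results}\label{sec:set}

\subsection{The mean-field game}
For $m\in\cM$ and $(X_0,Y_{0-})\sim\nu$ consider
\begin{equation}\label{eq:X}
\ud X_t=a(X_t,m(t))\ud t+\sigma(X_t)\ud W_t,\qquad J(Y;m)=\E[F(X,Y)].
\end{equation}

\begin{definition}[Solution of the MFG]
A solution is a pair $(m^*,Y^*)$ such that $Y^*$ maximises $J(\,\cdot\,;m^*)$ among admissible controls and $m^*(t)=\E[Y^*_t]$ for $t<T$.
\end{definition}

A boundary $c:[0,T)\times\R\to[0,1]$ defines the reflection rule
\[
\eta_t(X,y)=y\vee\sup_{0\le s\le t}c(s,X_s).
\]

\subsection{The $N$-player game}
The \emph{reflection profile} is the system \eqref{eq:N} with $Y^j=\eta(X^j,Y^j_{0-})$ for all $j$. We will see that its law is unique, and we write $J_N$ for each player's payoff. By symmetry it suffices to let player 1 deviate. She may use any admissible control on any filtered space that carries the system, so she may observe all players and randomise.

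\begin{definition}[Nash gap]
We consider the supremum of $\E[F(X^1,Y^1)]-J_N$ over all deviations $Y^1$, under two conventions.
\begin{itemize}
\item[(i)] If the opponents keep the feedback rule $Y^j=\eta(X^j,Y^j_{0-})$, the supremum is denoted by $\eps_N^{\rm fb}$.
\item[(ii)] If they keep the control processes generated by the reflection profile, it is denoted by $\eps_N^{\rm ol}$.
\end{itemize}
We set $\eps_N=\eps_N^{\rm fb}\vee\eps_N^{\rm ol}$.
\end{definition}

Convention (ii) is that of Definition 4.1 in CDGL, and (i) is used in the proof of their Theorem 4.2.

\subsection{Assumptions and main results}

\begin{assumption}[Coefficients]\label{A1}
The functions $a:\R\times[0,1]\to\R$ and $\sigma:\R\to\R$ are Lipschitz with constant $L$, and $\sigma\ge\sigma_0>0$.
\end{assumption}

\begin{assumption}[Profit]\label{A2}
The function $f$ is continuous on $\R\times[0,1]$. On $\R\times(0,1)$ the derivative $\partial_yf$ exists, is continuous, is non-decreasing in $x$ and is strictly decreasing in $y$.
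\end{assumption}

\begin{assumption}[Growth]\label{A3}
There are $\phi\in L^1(0,1)$ and $w\in C^2(\R)$, with $w(x)\ge\sqrt{1+x^2}$, such that
\[
\sigma|w'|+\sigma^2|w''|+\big(a(\cdot,0)w'\big)^++|f(\cdot,1)|\le Lw,\qquad|\partial_yf(x,y)|\le\phi(y)w(x),
\]
and $w(X_0)$ has moments of all orders.
\end{assumption}

Notice that $|a|+\sigma+|f|\le Cw$ and that $\log w$ is Lipschitz. Suppose that $X$ has volatility $\sigma(X)$ and a drift that differs from $a(X,0)$ by a bounded multiple of $\sigma(X)$. It\^o's formula for $\log w(X)$ then gives, for all $n\ge1$,
\begin{equation}\label{eq:mom}
\E\Big[\sup_{t\le s\le T}w(X_s)^n\,\Big|\,\cF_t\Big]\le C_nw(X_t)^n.
\end{equation}

\begin{remark}
The weights $w=(1+x^2)^n$ are always compatible with the coefficients. So is $w=\cosh(nx)$ if $\sigma$ is bounded and $xa(x,0)\le C|x|$. For initial laws with the required moments, this covers the three examples of CDGL, once geometric Brownian motions are written in logarithmic coordinates. In all three $\sigma$ is then constant.
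\end{remark}

\begin{theorem}[Solutions of the MFG]\label{thm:ex}
Under Assumptions \ref{A1}--\ref{A3} the MFG has a solution. Every solution satisfies $Y^*=\eta(X,Y_{0-})$ for the boundary $c$ defined in \eqref{eq:c}, which is upper semi-continuous and non-decreasing in $x$.
\end{theorem}

\begin{theorem}[Approximate Nash equilibria]\label{thm:main}
Let Assumptions \ref{A1}--\ref{A3} hold, and take any solution of the MFG and any $N\ge2$. The reflection profile has a weak solution, unique in law. It is strong and pathwise unique if $a$ is non-decreasing in $m$. Moreover:
\begin{itemize}
\item[(i)] if $c_1=c_0$, or if $\sigma$ is constant, then $\eps_N\le C/N$;
\item[(ii)] in all cases $\eps_N\le C_\delta N^{-1+\delta}$ for every $\delta>0$.
\end{itemize}
The constants do not depend on the chosen solution of the MFG.
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
\leavevmode
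\begin{itemize}
\item[(i)] Let $a(x,m)=m$, $\sigma=r=c_0=1$ and $f(x,y)=e^x(1+2y-y^2/2)$. Let $X_0$ be standard normal and let $Y_{0-}$ be an independent Bernoulli$(1/2)$ variable. For every $c_1\in[0,1]$ and every solution of the MFG,
\[
\liminf_{N\to\infty}N\big(\eps_N^{\rm fb}\wedge\eps_N^{\rm ol}\big)>0.
\]
\item[(ii)] There are data with $c_1=c_0$ that satisfy Assumptions 1--4 of CDGL, and our assumptions with $\sigma>0$ in place of $\sigma\ge\sigma_0$, with the following property. For a solution of the MFG and a strong solution of the reflection profile, $\eps^{\rm ol}_N\ge N^{-1/2}/\log N$ for infinitely many $N$.
\end{itemize}
\end{theorem}

\section{Construction of the solutions to the MFG}\label{sec:mfg}

The link with optimal stopping used here is classical (see \citealp{BK}, and CDGL), and Schauder's theorem is applied to related games by \cite{HTZ}. We give the arguments because the notation is needed later.

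\subsection{The stopping problems}
Fix $m\in\cM$, a constant $k\ge0$ and a continuous non-increasing function $h$ with $|h|\le Cw$. With $X^{t,x}$ the solution of \eqref{eq:X} started from $(t,x)$, set
\begin{equation}\label{eq:v}
v(t,x)=\sup_{t\le\tau\le T}\E\Big[\int_t^\tau e^{-r(s-t)}h(X^{t,x}_s)\ud s+ke^{-r(T-t)}\one_{\{\tau=T\}}\Big].
\end{equation}
Then $0\le v\le Cw$ and $v(T,\cdot)=k$. By comparison, $v$ is non-increasing in $x$. If we read $h(X^{t,x}_s)$ as zero for $s<t$, the supremum may be taken over all $\tau\in[0,T]$. So a second problem with the same $k$, marked by tildes, satisfies
\begin{equation}\label{eq:cont}
\big|e^{-rt}v(t,x)-e^{-r\tilde t}\tilde v(\tilde t,\tilde x)\big|\le\E\int_0^T\big|h(X^{t,x}_s)-\tilde h(\tilde X^{\tilde t,\tilde x}_s)\big|\ud s.
\end{equation}
By \eqref{eq:mom} and stability of SDEs, $v$ is continuous and depends continuously on the data.

Let $X$ solve \eqref{eq:X} and put
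\[
V_t=e^{-rt}v(t,X_t),\qquad G_t=\int_0^te^{-rs}h(X_s)\ud s+ke^{-rT}\one_{\{t=T\}},
\]
and $\tau^*=\inf\{t:V_t=0\}\wedge T$. We use the standard decomposition of the Snell envelope \citep{EKPPQ}:
\begin{equation}\label{eq:snell}
V_t+\int_0^te^{-rs}h(X_s)\ud s=V_0+\int_0^t\zeta_s\ud W_s-K_t.
\end{equation}
Here $\zeta$ and $K$ are adapted functionals of $(X_0,W)$, $0\le\ud K_t\le|h(X_t)|\ud t$, and $K=0$ on $[0,\tau^*]$. Let $\tau\le T$ be a stopping time of any filtration in which $W$ is a Brownian motion. Then
\begin{equation}\label{eq:loss}
G_\tau-G_{\tau^*}=\int_{\tau^*}^\tau\zeta_s\ud W_s-\Gamma_\tau,\qquad\Gamma_\tau:=K_\tau+V_\tau\one_{\{\tau<T\}}\ge0,
\end{equation}
where $\int_{\tau^*}^\tau=\int_0^\tau-\int_0^{\tau^*}$. Hence $\tau^*$ is optimal, conditionally on $\cF_0$. We also set
\[
A_\tau=\int_{\tau\wedge\tau^*}^{\tau\vee\tau^*}|\zeta_s|\ud s.
\]
If $|h|\le\bar\phi w$ and $k\le\bar\phi$, then \eqref{eq:mom}, \eqref{eq:snell} and the Burkholder--Davis--Gundy (BDG) inequalities give
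\begin{equation}\label{eq:AG}
\E_0\big[(A_\tau+\Gamma_\tau)^n\big]\le C_n\bar\phi^{\,n}w(X_0)^n,\qquad n\ge1.
\end{equation}

\subsection{Solution of the MFG}
For $z\in(0,1)$ take
\[
k=c_0-c_1,\qquad h=h_z:=rc_0-\partial_yf(\cdot,z),
\]
and mark the objects above by $z$. Adding a constant to $\phi$, we may assume $|h_z|\le\phi(z)w$ and $k\le\phi(z)$. For $t<T$ define
\begin{equation}\label{eq:c}
c(t,x)=\sup\{z\in(0,1):v_z(t,x)=0\},\qquad\sup\varnothing=0.
\end{equation}
The map $z\mapsto v_z$ is continuous and non-decreasing, so $c(t,x)\ge z$ if and only if $v_z(t,x)=0$. Hence $c$ is upper semi-continuous and non-decreasing in $x$, and $\eta(X,Y_{0-})$ is admissible.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
{\em Step 1.} (Best response). For an admissible $Y$ let $\tau_z(Y)=\inf\{t<T:Y_t\ge z\}\wedge T$. We have
\[
f(X_t,Y_t)=f(X_t,1)-\int_0^1\partial_yf(X_t,z)\one_{\{t<\tau_z\}}\ud z.
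\]
The two costs in \eqref{eq:F} add up to $\int_{Y_{0-}}^1(c_0e^{-r\tau_z}-ke^{-rT}\one_{\{\tau_z=T\}})\ud z$. By Fubini's theorem,
\begin{equation}\label{eq:layer}
F(X,Y)=\int_0^Te^{-rt}f(X_t,1)\ud t-c_0(1-Y_{0-})+\int_{Y_{0-}}^1G^z_{\tau_z(Y)}\ud z.
\end{equation}
For $Y^m:=\eta(X,Y_{0-})$ the supremum defining $\eta_t$ is attained, so $\tau_z(Y^m)=\tau^*_z$ for $z>Y_{0-}$. Hence $Y^m$ is optimal. It is the only optimal control, by strict concavity of $f(x,\cdot)$ and right-continuity.

\smallskip
{\em Step 2.} (Fixed point). The set $\cM$ is convex, and compact in $L^2(0,T)$ by Helly's theorem. Let $m_n\to m$ in $\cM$. By stability of SDEs and \eqref{eq:mom}, $J(\,\cdot\,;m_n)\to J(\,\cdot\,;m)$ uniformly over controls. Therefore $J(Y^{m_n};m)\to J(Y^m;m)$, and optimality of $Y^m$ gives
\begin{align*}
&\E\int_0^Te^{-rt}\Big[2f\Big(X_t,\frac{Y^{m_n}_t+Y^m_t}2\Big)-f(X_t,Y^{m_n}_t)-f(X_t,Y^m_t)\Big]\ud t\\
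&\qquad\le J(Y^m;m)-J(Y^{m_n};m)\longrightarrow0.
\end{align*}
The integrand is non-negative, and strict concavity forces $Y^{m_n}\to Y^m$ in $\ud t\otimes\ud\P$-measure. So $m\mapsto\E[Y^m_\cdot]$ is a continuous map of $\cM$ into itself. Schauder's theorem provides a fixed point.
\end{proof}

\section{Stability of the stopping problems}\label{sec:stab}

In this section $|h|\le w$ and $k\le1$, and constants do not depend on $m$, $h$ or $k$. We fix an exponent
\begin{equation}\label{eq:q}
q=2\ \text{ if $k=0$ or $\sigma$ is constant},\qquad q\in(1,2)\ \text{ arbitrary otherwise}.
\end{equation}
Let $v^\lambda$ be the value \eqref{eq:v} for the drift $b(t,x)=a(x,m(t))-\lambda\sigma(x)$. For $\lambda\ge0$ comparison gives $v^\lambda\ge v$.

\begin{proposition}[Perturbation of the drift]\label{prop:key}
For $\lambda\in[0,1]$ we have $v^\lambda\le2v+Cw^4\lambda^q$ on $[0,T]\times\R$.
\end{proposition}

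\begin{proof}
We first reduce to smooth data. Extend $m$ and $a(x,\cdot)$ to $\R$ by constants and mollify $m$, $a$ and $\sigma$. Truncate $h$, mollify it and subtract a small multiple of $\arctan x$. These operations preserve Assumption \ref{A1}, the conditions on $w$ and the bound $|h|\le Cw$, with uniform constants. They also preserve the monotonicity of $m$, and a constant $\sigma$ stays constant. The values converge by \eqref{eq:cont}. So we may assume that all data are smooth with bounded derivatives, and that $h'<0$. By continuity it suffices to consider $0<t<T$.

Write $u=v^\lambda$, $p=-\partial_xu$ and $\cC=\{(t,x):0<t<T,\ u(t,x)>0\}$. Set
\[
\cA=\partial_t+\tfrac12\sigma^2\partial_{xx}+b\,\partial_x,\qquad\cA^+\psi=\cA\psi+\sigma|\partial_x\psi|.
\]
By standard optimal stopping theory \citep[e.g.][Chapter III]{PS} and interior regularity, $\cA u\le ru-h$ in the sense of distributions, while in $\cC$ the function $u$ is smooth and
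\begin{equation}\label{eq:pde}
\cA u=ru-h,\qquad\cA p+\sigma\sigma'\partial_xp+(\partial_xb-r)p=h'<0.
\end{equation}
Since $p\ge0$, the second equation excludes a zero of $p$. So $p>0$ in $\cC$.

By a \emph{perturbed process} we mean a process $X$ started from $(t,x)\in\cC$, with volatility $\sigma$ and drift $b+\theta\sigma$, where $|\theta|\le1$. Its exit time from $\cC$ is denoted by $\tau$.

\smallskip
{\em Step 1.} (Gradient bound). Here $X^{t,x}$ has drift $b$. For $x<x'$, comparison and the monotonicity of $h$ give
\[
0\le u(t,x)-u(t,x')\le\int_t^T\E\big[h(X^{t,x}_s)-h(X^{t,x'}_s)\big]\ud s.
\]
Let $Z=\partial_xX^{t,x}$, so that $\E[Z_s^2]\le C$. The formula of \cite{EL} reads
\[
\partial_x\E[h(X^{t,x}_s)]=\frac1{s-t}\E\Big[h(X^{t,x}_s)\int_t^s\frac{Z_{s'}}{\sigma(X^{t,x}_{s'})}\ud W_{s'}\Big].
\]
This is at most $C(s-t)^{-1/2}w(x)$ in absolute value, and therefore $0\le p\le Cw$. For a perturbed process and a stopping time $\tau'\in[t,\tau]$, It\^o's formula and localisation now yield
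\begin{equation}\label{eq:ito}
\begin{split}
&\E\Big[\int_t^{\tau'}e^{-r(s-t)}h(X_s)\ud s+e^{-r(\tau'-t)}u(\tau',X_{\tau'})\Big]\\
&\qquad\ge u(t,x)-\E\int_t^{\tau'}|\theta_s|(\sigma p)(s,X_s)\ud s.
\end{split}
\end{equation}

\smallskip
{\em Step 2.} (A first supersolution). For $\alpha\in(0,1)$ let $H=w^2(p/w)^\alpha$ on $\cC$. Step 1 gives $wp\le CH$. With $\ell=\sigma\partial_xp/p$, equation \eqref{eq:pde} and Assumption \ref{A3} give
\[
\cA^+H\le\big(C+C|\ell|-\tfrac12\alpha(1-\alpha)\ell^2\big)H\le CH.
\]
Hence every perturbed process satisfies
\begin{equation}\label{eq:H}
\E\big[H(s,X_s)\one_{\{s<\tau\}}\big]\le CH(t,x),\qquad s\ge t.
\end{equation}
The process with drift $a(\cdot,m(\cdot))$ is the perturbed process with $\theta=\lambda$. Since $u(\tau,X_\tau)=k\one_{\{\tau=T\}}$, the left-hand side of \eqref{eq:ito} for this process and $\tau'=\tau$ is at most $v(t,x)$. Thus
\begin{equation}\label{eq:uv}
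u(t,x)\le v(t,x)+C\lambda\,\E\int_t^\tau H(s,X_s)\ud s.
\end{equation}

\smallskip
{\em Step 3.} (Time derivative). For small $\delta>0$ the drifts $b(s\pm\delta,\cdot)$ define perturbed processes with $|\theta_s|\sigma\le L|m(s\pm\delta)-m(s)|$. Since $m$ is monotone with values in $[0,1]$,
\[
\int_\R|m(s\pm\delta)-m(s)|\ud s\le\delta.
\]
After a translation in time, these are the processes of the problems started from $(t\pm\delta,x)$.

Take the plus sign and $\tau'=\tau\wedge(T-\delta)$. Since $u(T-\delta,\cdot)\le k+C\delta w$, inequality \eqref{eq:ito} gives $u(t+\delta,x)\ge u(t,x)-C\delta w(x)$. This is trivially true outside $\cC$. If $k=0$, take the minus sign and $\tau'=\tau$. Then \eqref{eq:ito} and \eqref{eq:H} give $u(t-\delta,x)\ge u(t,x)-C\delta H(t,x)$. We have proved
\begin{equation}\label{eq:ut}
\partial_tu\ge-Cw\ \text{ as distributions},\qquad\partial_tu\le CH\ \text{ in $\cC$ if }k=0.
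\end{equation}

\smallskip
{\em Step 4.} (The cases of constant $\sigma$ and of $q<2$). From $\cA u\le ru-h$, Step 1 and \eqref{eq:ut} we get $\partial_{xx}u\le Cw^2$ as distributions. By continuity this holds for each fixed $t$. As $u\ge0$, for $\delta\ge0$ in any bounded range we obtain
\begin{equation}\label{eq:semi}
u(t,x-\delta)\le2u(t,x)+Cw(x)^2\delta^2,\qquad 0\le u-\delta p+Cw^2\delta^2\ \text{ in }\cC.
\end{equation}

Let $\sigma$ be constant and $\delta=\sigma Te^{LT}\lambda$. By Gronwall's lemma, the process with drift $b$ started from $x$ stays above the process with drift $a$ started from $x-\delta$. So $v^\lambda(t,x)\le v(t,x-\delta)$. The first inequality in \eqref{eq:semi}, applied to $v=v^0$, proves the claim.

For general $\sigma$, choose $\delta=p/(2Cw^2)$ in the second inequality. This gives $p^2\le Cw^2u$, so $H\le Cw^2u^{\alpha/2}$. By \eqref{eq:H} and \eqref{eq:uv}, $u\le v+C\lambda w^2u^{\alpha/2}$. Young's inequality proves the claim with $q=2/(2-\alpha)$, which is any number in $(1,2)$.

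It remains to reach $q=2$ when $k=0$. From now on $k=0$ and $\alpha=3/4$.

\smallskip
{\em Step 5.} (A lower bound on the gradient). Let $\Lambda=\sigma^2p^2/(4u)$. We claim that, for a constant $C_1$,
\begin{equation}\label{eq:par}
-h\le\Lambda+C_1H\qquad\text{at all points of $\cC$ where }d:=u/p\le\tfrac12.
\end{equation}
By \eqref{eq:pde} and \eqref{eq:ut}, throughout $\cC$ we have
\[
\tfrac12\sigma^2\partial_{xx}u=ru-h+bp-\partial_tu\ge-h-CH.
\]
Suppose that \eqref{eq:par} fails at $(t,x)$. Below, functions without arguments are evaluated at that point. Let $x'\in[x,x+2d]$ satisfy
\begin{equation}\label{eq:boot}
u(t,x')>0,\qquad p(t,x')<2p.
\end{equation}
Then $H(t,x')\le CH$ and $-h(x')\ge-h$. Also $\sigma(x')^2\le\sigma^2+C\sigma d$, so that $\sigma(x')^2p^2/(4u)\le\Lambda+C\sigma p\le\Lambda+CH$. If $C_1$ is large enough it follows that
\[
\tfrac12\sigma(x')^2\partial_{xx}u(t,x')\ge\Lambda+(C_1-C)H>\sigma(x')^2\frac{p^2}{4u}.
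\]
In other words, $\partial_{xx}u(t,x')>p/(2d)$.

The parabola $\pi(x')=u\,(1-\frac{x'-x}{2d})^2$ is tangent to $u(t,\cdot)$ at $x$ and has $\pi''=p/(2d)$. So, to the right of $x$ and for as long as \eqref{eq:boot} holds,
\[
u(t,x')>\pi(x')\ge0,\qquad p(t,x')<-\pi'(x')\le p,
\]
and the gaps in both strict inequalities increase with $x'$. Hence \eqref{eq:boot} persists up to $x'=x+2d$. There we find $p(t,x')<0$, a contradiction.

\smallskip
{\em Step 6.} (A supersolution of size $\sqrt u$). Define the concave function
\[
S(y)=\int_0^ys^{-1/2}\exp(-s^{1/6})\ud s\le2\sqrt y.
\]
On $(0,1]$ we have $S(y)\ge\sqrt y/2$ and $S'\ge1/e$. Moreover $uS'(u)\le S(u)$ and
\[
\tfrac12\sigma^2p^2S''(u)=-S'(u)\Lambda\big(1+\tfrac13u^{1/6}\big).
\]
Therefore, in $\cC$,
\begin{equation}\label{eq:S}
\cA^+\big(w^2S(u)\big)\le Cw^2S(u)+w^2S'(u)\big[-h-\Lambda-\tfrac13u^{1/6}\Lambda+C\sigma p\big].
\end{equation}

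For small $\kappa\in(0,1/e)$ consider the set $\mathcal R=\{w^2S(u)\le\kappa H\}\subset\cC$. On it, $S(u)\le\kappa(p/w)^{3/4}\le C\kappa$. Hence $u\le1$, and then $u\le4\kappa^2(p/w)^{3/2}$. It follows that, on $\mathcal R$,
\[
u/p\le C\kappa^2\le\tfrac12,\qquad u^{1/6}\Lambda\ge\tfrac14\sigma_0^2p^2u^{-5/6}\ge\tfrac14\sigma_0^2(2\kappa)^{-5/3}H.
\]
By \eqref{eq:par} and $\sigma p\le CH$, we can fix $\kappa$ so small that the bracket in \eqref{eq:S} is at most $-H$ on $\mathcal R$.

Let $\Psi=\min\{w^2S(u),\kappa H\}$. We have just shown that $\cA^+(w^2S(u))\le C\Psi-\kappa H$ on $\mathcal R$. On $\cC\setminus\mathcal R$ we have $\Psi=\kappa H$, so Step 2 gives $\cA^+(\kappa H)\le C\Psi-\kappa H$ after increasing $C$. In Tanaka's formula for a minimum the local time has a negative sign. Thus, for every perturbed process,
\[
e^{-Cs}\Psi(s,X_s)+\kappa\int_t^se^{-Cs'}H(s',X_{s'})\ud s'
\]
is a non-negative local supermartingale on $[t,\tau)$. Consequently
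\[
\E\int_t^\tau H(s,X_s)\ud s\le C\Psi(t,x)\le Cw(x)^2\sqrt{u(t,x)}.
\]
By \eqref{eq:uv}, $u\le v+C\lambda w^2\sqrt u\le v+\frac12u+C\lambda^2w^4$, which completes the proof.
\end{proof}

The next corollary is the form in which the proposition enters the game. It says that the gain from adapting a stopping time to a drift error of size $\lambda$ exceeds the loss of optimality by at most $O(\lambda^q)$.

\begin{corollary}[Gain against loss]\label{cor:key}
In any filtration in which $W$ is a Brownian motion, for every stopping time $\tau\le T$ and every bounded $\cF_0$-measurable $\lambda>0$,
\[
\E_0[\lambda A_\tau-\Gamma_\tau]\le Cw(X_0)^4\lambda^q.
\]
\end{corollary}

\begin{proof}
Rounding $\lambda$ up to a power of $2$ and conditioning, we may take it constant. For $\lambda>1/2$ the claim follows from \eqref{eq:AG}, so let $\lambda\le1/2$. Put $\rho=\tau\wedge\tau^*$, $\rho'=\tau\vee\tau^*$ and
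\[
\theta=2\lambda\,\mathrm{sgn}(\zeta)\one_{(\rho,\rho']},\qquad D=\cE\Big(\int\theta\,\ud W\Big),\qquad\ud\tilde\P=D\,\ud\P.
\]
Under $\tilde\P$ the drift of $X$ is at least $a-2\lambda\sigma$. By comparison, $X$ dominates the process with that drift started from $(\rho,X_\rho)$. Recall that $h$ and $v$ are non-increasing in $x$ and that $v\le v^{2\lambda}$. The supermartingale property of the problem $v^{2\lambda}$ and Proposition \ref{prop:key} give
\[
\tilde\E\Big[V_{\rho'}+\int_\rho^{\rho'}e^{-rs}h(X_s)\ud s\,\Big|\,\cF_\rho\Big]\le e^{-r\rho}v^{2\lambda}(\rho,X_\rho)\le V_\rho+V_\rho\one_{\{\rho<T\}}+Cw(X_\rho)^4\lambda^q.
\]
Here we used that $v^{2\lambda}=v$ at time $T$. By \eqref{eq:snell} the left-hand side equals $V_\rho+\tilde\E[2\lambda A_\tau-K_\tau|\cF_\rho]$, because $K_\rho=0$ and $K_{\rho'}=K_\tau$. Moreover $V_\rho\one_{\{\rho<T\}}\le V_\tau\one_{\{\tau<T\}}$. Hence, by \eqref{eq:mom},
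\[
\E_0\big[D(2\lambda A_\tau-\Gamma_\tau)\big]\le Cw(X_0)^4\lambda^q.
\]
Since $D-2\le(D-1)^2$,
\[
2(\lambda A_\tau-\Gamma_\tau)\le D(2\lambda A_\tau-\Gamma_\tau)+2\lambda|D-1|A_\tau+(D-1)^2\Gamma_\tau.
\]
We conclude using $\E_0|D-1|^4\le C\lambda^4$, \eqref{eq:AG} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Approximate Nash equilibria for the $N$-player game}\label{sec:N}

Fix a solution of the MFG, with mean $m^*$ and reflection rule $\eta$.

\subsection{A change of measure}\label{sec:gir}
All situations of interest are instances of the system
\begin{equation}\label{eq:sys}
\ud X^j_t=a\Big(X^j_t,M_t+\frac{\chi^j_t}N\Big)\ud t+\sigma(X^j_t)\ud W^j_t,\qquad M_t=\frac1N\sum_{i=2}^N\eta_t(X^i,Y^i_{0-}),
\end{equation}
where the $\chi^j$ are progressively measurable with values in $[0,1]$. For the reflection profile and for feedback opponents, $\chi^j=Y^1$ for all $j$. For open-loop opponents, $\chi^1$ is the deviation. In that case, for $j\ge2$, we take for $X^j$ and $\chi^j$ the state of player $j$ and the control of player 1 before the deviation.

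Consider a solution of \eqref{eq:sys} under a measure $\P$, and set
\[
\theta^j=\frac{a(X^j,M+\chi^j/N)-a(X^j,m^*)}{\sigma(X^j)},\qquad\bar\theta^j=\frac{a(X^j,M)-a(X^j,m^*)}{\sigma(X^j)}.
\]
Let $L_0=L/\sigma_0$, $\Delta_t=N^{-1}+\sup_{s\le t}|M_s-m^*(s)|$ and $\Delta=\Delta_{T-}\le2$. Then
\begin{equation}\label{eq:theta}
|\theta^j_t|\vee|\bar\theta^j_t|\le L_0\Delta_t,\qquad|\theta^j-\bar\theta^j|\le L_0/N.
\end{equation}
Put $B^j=W^j+\int\theta^j\ud t$ and define
\[
\frac{\ud\sR}{\ud\P}=\cE\Big(-\sum_{j\ge1}\int\theta^j\ud W^j\Big),\qquad\frac{\ud\Q}{\ud\sR}=\cE\Big(\sum_{j\ge2}\int\bar\theta^j\ud B^j\Big),\qquad D=\frac{\ud\P}{\ud\Q}.
\]
The three measures agree on $\cF_0$.

Under $\sR$ the process $B$ is a Brownian motion, and $X^j$ is the strong solution of \eqref{eq:X} with $m=m^*$ and noise $B^j$. So $X^j$ is a fixed functional of $\omega^j=(X^j_0,Y^j_{0-},B^j)$, and $\ud\Q/\ud\sR$ is a fixed functional of $(\omega^2,\dots,\omega^N)$. This has three consequences.
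\begin{itemize}
\item[(a)] The law of $(\omega^1,\dots,\omega^N)$ under $\Q$ does not depend on $\chi$ or on the chosen solution.
\item[(b)] Under $\Q$, the triple $\omega^1$ is independent of the others and has the same law as in the MFG.
\item[(c)] Under $\Q$, the process $B^1$ is a Brownian motion in the filtration enlarged at time zero by $(B^2,\dots,B^N)$. Indeed, this holds under $\sR$, and $\ud\Q/\ud\sR$ is known at time zero in that filtration.
\end{itemize}

\begin{lemma}[Concentration]\label{lem:conc}
For every $n\ge1$ we have $\|\Delta\|_{L^n(\Q)}+\|D-1\|_{L^n(\Q)}\le C_nN^{-1/2}$, uniformly over solutions of \eqref{eq:sys}.
\end{lemma}

\begin{proof}
Under $\sR$ the processes $\eta(X^j,Y^j_{0-})$, $j\ge2$, are i.i.d.\ with mean $m^*$. Each is the conditional distribution function, on $[0,T)$, of the time at which it reaches an independent uniform level. Let $d_{N-1}$ be the Kolmogorov distance between the empirical law of these $N-1$ times and their common law. By \cite{Ma}, $\sR((N-1)d_{N-1}^2>x)\le2e^{-2x}$. Also $N\Delta^2/2$ is at most $2$ plus the conditional expectation of $(N-1)d_{N-1}^2$ given the paths. Jensen's inequality yields
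\[
\E^\sR[\exp(N\Delta^2/2)]\le3e^2.
\]

The bounded process $U_t=\log\E^\sR[\exp(N\Delta^2/2)|\cF_t]$ satisfies $U_t\ge N\Delta_t^2/2$. By martingale representation, $\ud U=\sum_{j\ge2}\beta^j\ud B^j-\frac12|\beta|^2\ud t$ for some $\beta$. By \eqref{eq:theta} its drift under $\Q$ is
\[
\sum_{j\ge2}\beta^j\bar\theta^j-\tfrac12|\beta|^2\le L_0^2N\Delta_t^2-\tfrac14|\beta|^2\le2L_0^2U_t-\tfrac14|\beta|^2.
\]
With $\gamma_t=\frac12\exp(-2L_0^2t)$, It\^o's formula shows that $\exp(\gamma_tU_t)$ is a $\Q$-supermartingale. So $\E^\Q[\exp(\gamma_TN\Delta^2/2)]\le\E^\sR[e^{U_0}]\le3e^2$, which proves the bound on $\Delta$.

The density $D$ is the stochastic exponential of $\vartheta=(\theta^1,\theta^2-\bar\theta^2,\dots,\theta^N-\bar\theta^N)$ integrated against a $\Q$-Brownian motion. By \eqref{eq:theta}, $|\vartheta|^2\le L_0^2(\Delta^2+1/N)\le5L_0^2$. So the maximum of the density process has moments bounded uniformly in $N$. The BDG and H\"older inequalities give $\|D-1\|_n\le C\|\Delta+N^{-1/2}\|_{2n}$.
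\end{proof}

\subsection{Well-posedness}

\begin{lemma}\label{lem:wp}
The reflection profile has a weak solution, unique in law. If $a$ is non-decreasing in $m$, it has a maximal strong solution, which is non-decreasing in each $Y^j_{0-}$, and pathwise uniqueness holds. In that case a maximal strong solution with the same monotonicity also exists when $Y^1$ is a given $[0,1]$-valued adapted right-continuous process and the opponents use $\eta$.
\end{lemma}

\begin{proof}
Start from independent solutions of \eqref{eq:X}, with $m=m^*$ and noises $B^j$, under a measure $\sR$. Take $\chi^j=\eta(X^1,Y^1_{0-})$ for all $j$. Then $\ud\P=\cE(\sum_j\int\theta^j\ud B^j)\ud\sR$ gives a weak solution. By Section \ref{sec:gir} every solution has this form, and the density is a fixed functional of $(\omega^j)$. So the law is unique.

In the monotone case we iterate downwards, as CDGL do for the MFG. Let $m^{(0)}\equiv1$. Given $m^{(n)}$, solve \eqref{eq:N} with $m^{(n)}$ in place of $m^N$, and let $m^{(n+1)}$ be the resulting average capacity. By comparison, $m^{(n)}$ and the states $X^{j,(n)}$ decrease with $n$, increase with each $Y^i_{0-}$, and dominate every solution. By stability of SDEs, the limits $X^j$ solve the equations with $\lim_nm^{(n)}$. The upper semi-continuous functions $s\mapsto c(s,X^{j,(n)}_s)$ decrease to $c(s,X^j_s)$, so their maxima over $[0,t]$ converge. Hence the limit is a solution, and it is maximal. This construction does not use $\sigma_0>0$.

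Finally, any solution of the reflection profile lies below the maximal one and has the same law. So the two coincide.
\end{proof}

\subsection{Approximate Nash equilibria}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:wp} it remains to show $\eps_N\le CN^{-q/2}$, with $q$ as in \eqref{eq:q} and $k=c_0-c_1$. Take any solution of \eqref{eq:sys} and any admissible $Y^1$, and let $\hat Y=\eta(X^1,Y^1_{0-})$. We prove two estimates:
\begin{itemize}
\item[(i)] $|\E^\P[F(X^1,\hat Y)]-J_N|\le C/N$;
\item[(ii)] $\E^\P[F(X^1,Y^1)-F(X^1,\hat Y)]\le CN^{-q/2}$.
\end{itemize}
Their sum is the desired bound, under both conventions.

\smallskip
(i) The variable $\Phi=F(X^1,\hat Y)$ is a fixed functional of $\omega^1$ with all moments under $\Q$. Write $\Phi=\Phi_0+\int_0^T\xi\,\ud B^1$, where $\Phi_0$ depends on the initial data and $\xi$ is an adapted functional of $\omega^1$. By BDG, $\int_0^T\xi^2\ud t$ has all moments under $\Q$, and by (b) they do not depend on $N$. Under $\P$ the drift of $B^1$ is $\theta^1$, so
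\[
\E^\P[\Phi]=\E[\Phi_0]+\E^\Q\Big[D\int_0^T\xi\theta^1\ud t\Big].
\]
By \eqref{eq:theta} and Lemma \ref{lem:conc}, this differs from $\E[\Phi_0]+\E^\Q\int_0^T\xi\bar\theta^1\ud t$ by at most
\[
L_0\,\E^\Q\Big[\big(|D-1|\Delta+N^{-1}\big)\int_0^T|\xi|\ud t\Big]\le C/N.
\]
By (a), the number $\E[\Phi_0]+\E^\Q\int_0^T\xi\bar\theta^1\ud t$ is the same for all solutions of \eqref{eq:sys}. The reflection profile is one of them, and for it $\E^\P[\Phi]=J_N$. This proves (i).

\smallskip
(ii) Fix $z\in(0,1)$. Let $\tau=\tau_z(Y^1)$ on $\{z>Y^1_{0-}\}$ and $\tau=\tau^*_z$ otherwise. Identity \eqref{eq:loss} holds for $X^1$ with $B^1$ in place of $W$. Hence
\[
\E^\P\big[G^z_\tau-G^z_{\tau^*_z}\big]\le\E^\Q\big[D(L_0\Delta A_\tau-\Gamma_\tau)\big].
\]
Since $\frac12-D\le(D-1)^2$,
\[
D(L_0\Delta A_\tau-\Gamma_\tau)\le\tfrac12(2L_0\Delta A_\tau-\Gamma_\tau)+L_0|D-1|\Delta A_\tau+(D-1)^2\Gamma_\tau.
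\]
By \eqref{eq:AG} and Lemma \ref{lem:conc}, the last two terms have $\Q$-expectation at most $C\phi(z)/N$. For the first term we use the filtration in (c), in which $\Delta$ is known at time zero. Apply Corollary \ref{cor:key} to the data $(h_z,k)/\phi(z)$ with $\lambda=2L_0\Delta$. It gives
\[
\E^\Q[2L_0\Delta A_\tau-\Gamma_\tau]\le C\phi(z)\,\E^\Q\big[w(X^1_0)^4\Delta^q\big]\le C\phi(z)N^{-q/2}.
\]
Integrating over $z$ and using \eqref{eq:layer} proves (ii).
\end{proof}

\subsection{A model with geometric Brownian motion}
The model in Theorem \ref{thm:sharp}(i) is the goodwill model of CDGL, Section 4.4, written for the logarithm of the price. We use the following form of the non-degeneracy lemma for obstacle problems \citep[cf.][]{Fr}. Its proof is in the Appendix.

\begin{lemma}\label{lem:bar}
Let $|a|\le5$, $\sigma\le1$, $0<\varrho<1\wedge T$ and $\kappa>0$. If $h\le-\kappa$ and $v\le\kappa\varrho^2/12$ on $[0,\varrho]\times[x-\varrho,x+\varrho]$, then $v(0,x)=0$.
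\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Player 1 will invest slightly more when unusually many opponents start at full capacity. The assumptions hold with $w=\cosh x$. Put $\delta=N^{-1/2}$ and use the notation of Section \ref{sec:gir} for the reflection profile.

\smallskip
{\em Step 1.} (The boundary). Let $\bar v\le1$ be the value \eqref{eq:v} for $h=1-e^x$. Then $v_z(t,x)=\bar v(t,x+\log(2-z))$. We have $\bar v(t,x)>0$ for $x<0$ and $t<T$, so $c(t,x)=0$ for $x\le-1$. By Lemma \ref{lem:bar}, $\bar v(0,x)=0$ for large $x$. Hence $c(0,x)=(2-e^{\bar x-x})^+\wedge1$ for some $\bar x\in\R$, and $c(0,x_1)=1/2$ for some $x_1>-1$. By upper semi-continuity and monotonicity, there is $t_0\in(0,T/2)$ such that $c<2/3$ on $[0,t_0]\times(-\infty,x_1+t_0]$.

In the coordinate $x-\int_0^tm^*$, the function $\bar v$ solves a heat equation with locally Lipschitz source on $\{\bar v>0,\ t<T\}$, so it is $C^{1,2}$ there. On that set the payoff of a fixed optimal stopping time touches $\bar v(t,\cdot)$ from below. Differentiating it gives
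\[
-\partial_x\bar v(t,x)=\E\int_t^{\tau^*}e^{t-s}\exp(X^{t,x}_s)\ud s\in(0,Ce^x].
\]
By It\^o's formula, $\zeta^z_s=e^{-s}\partial_xv_z(s,X^1_s)$ for $s<\tau^*_z$.

\smallskip
{\em Step 2.} (The modified rule). Let $\hat Y=\eta(X^1,Y^1_{0-})$ and $\tilde Y=\hat Y+\delta\hat Y(1-\hat Y)$. Define the non-negative functionals of $\omega^1$
\[
\Pi_s=-e^{-s}\int_{\hat Y_s}^{\tilde Y_s}\partial_xv_z(s,X^1_s)\ud z\le C\delta w(X^1_s),\qquad\bar\Gamma=\int_{Y^1_{0-}}^1\Gamma^z_{\tau_z(\tilde Y)}\ud z.
\]
By \eqref{eq:loss} and \eqref{eq:layer}, $\E^\Q[\bar\Gamma]=J(\hat Y;m^*)-J(\tilde Y;m^*)$. The formula for $\tilde Y$ gives an admissible control for every $\delta\in[-1,1]$. Its payoff is a quadratic polynomial in $\delta$ with a maximum at zero. Thus $\E^\Q[\bar\Gamma]\le C\delta^2$.

By (b), the following event has positive $\Q$-probability, independent of $N$: $Y^1_{0-}=0$, $X^1_0>x_1$, $X^1<x_1+t_0$ on $[0,t_0]$, and $X^1\in(-2,-1)$ on $[t_0,2t_0]$. On it, for $s\in[t_0,2t_0]$, we have $\hat Y_s\in[1/2,2/3]$. Moreover $-\partial_xv_z(s,X^1_s)$ is bounded away from zero there, uniformly in $z$, by continuity and compactness. Hence $\int_0^T\E^\Q[\Pi_s]\ud s\ge\kappa\delta$ for some $\kappa>0$.

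\smallskip
{\em Step 3.} (The signal). Let $I=\sum_{j\ge2}Y^j_{0-}$ and $\mu_s(i)=\E^\Q[M_s|I=i]$. Under $\Q$ the opponents have the law of the maximal solution of Lemma \ref{lem:wp} with $Y^1\equiv0$. Changing one $Y^j_{0-}$ from $0$ to $1$ lowers no capacity. It raises that of player $j$ by one on the event $\{\sup_t(X^j_0+t+W^j_t)\le-1\}$, whose probability $\pi_0$ is positive. By symmetry,
\[
\mu_s(i+1)-\mu_s(i)\ge\pi_0/N.
\]
We have $\Q(I\le(N-1)/2)\ge1/2$. So by Lemma \ref{lem:conc}, for each $s$ there is $i\le(N-1)/2$ with $\mu_s(i)\ge m^*(s)-C\delta$. For $\Theta>0$ let $\Omega_0=\{I\ge(N-1)/2+\Theta\sqrt N\}$. Then
\[
\E^\Q\big[\one_{\Omega_0}(M_s-m^*(s))\big]\ge\Q(\Omega_0)(\pi_0\Theta-C)\delta,\qquad s<T.
\]
Here and below $C$ does not depend on $\Theta$, and we take $\Theta$ large.

\smallskip
{\em Step 4.} (The gain). Since $\theta^1\ge M-m^*$, equations \eqref{eq:loss} and \eqref{eq:layer} give
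\begin{align*}
g_N&:=\E^\P\big[\one_{\Omega_0}\big(F(X^1,\tilde Y)-F(X^1,\hat Y)\big)\big]\\
&\ge\E^\Q\Big[\one_{\Omega_0}D\Big(\int_0^T\Pi_s(M_s-m^*(s))\ud s-\bar\Gamma\Big)\Big].
\end{align*}
Replace $D$ by $1$ in the first term and use $D\le2+(D-1)^4$ in the second. By Lemma \ref{lem:conc} the errors are at most $CN^{-3/2}$. By (b) and Steps 2 and 3,
\[
g_N\ge\Q(\Omega_0)(\kappa\pi_0\Theta-C)N^{-1}-CN^{-3/2}.
\]

Let player 1 use $Y^1=\tilde Y$ on $\Omega_0$ and $Y^1=\hat Y$ elsewhere. Against open-loop opponents this can only raise her price, and $f$ increases in $x$. So $\eps^{\rm ol}_N\ge g_N$.

Against feedback opponents, the same processes solve the system under $D'\,\ud\P$, where $D'=\cE(N^{-1}\sum_j\int(Y^1-\hat Y)\ud W^j)$. We have $D'=1$ off $\Omega_0$, $\E^\P_0[(D'-1)^2]\le CN^{-2}$ and $\E^\P_0[F(X^1,Y^1)^2]\le Cw(X^1_0)^2$. As $X^1_0$ is independent of $\Omega_0$, we get $\eps^{\rm fb}_N\ge g_N-C\Q(\Omega_0)/N$.

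Now fix $\Theta$ large enough. By the central limit theorem $\Q(\Omega_0)$ has a positive limit, and the claim follows.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:bar}]
Let $\varphi(t,x')=\frac\kappa{12}(t+(x'-x)^2)$. In the box, $(\partial_t+\frac12\sigma^2\partial_{xx}+a\partial_x-r)\varphi\le\kappa\le-h$. Start $X$ from $(0,x)$ and let $\tau$ be the minimum of $\tau^*$ and the exit time from the box. Then $v\le\varphi$ at $(\tau,X_\tau)$. By \eqref{eq:snell} and It\^o's formula,
\[
v(0,x)\le\E\Big[\int_0^\tau e^{-rs}h(X_s)\ud s+e^{-r\tau}\varphi(\tau,X_\tau)\Big]\le\varphi(0,x)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
We construct a sequence of types of players who face almost no noise and are almost indifferent over a range of capacities.

\smallskip
{\em Step 1.} (The data). Take $T=r=c_0=c_1=1$ and $a(x,m)=m-5$. For $n\ge1$ let $x_n=-20n$, $z_n=4^{-n}$ and $\ell_n=z_n/4$. Choose a smooth $\psi:\R\to(0,1)$ with $0<\psi'\le1$ and with constant slope $\psi_n$ on $[x_n-9,x_n+9]$. Increasing integers $N_n\ge2/\ell_n$ will be fixed at the end, in terms of $n$ and $\psi_n$ only.

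Let $\beta:(0,1]\to\R$ be continuous and strictly increasing, with $\beta(z)=x_n+(z-z_n)/N_n$ for $|z-z_n|\le\ell_n$. Put
\[
f(x,y)=\int_0^y\big(1+\psi(x)-\psi(\beta(z))\big)\ud z,\qquad\text{so that}\quad h_z(x)=\psi(\beta(z))-\psi(x).
\]
Let $\sigma$ be Lipschitz with $0<\sigma\le1$ and $\sigma\le s_n:=\psi_nN_n^{-4}/36$ on $(-\infty,x_n+9]$ for all $n$.

For $m\in\cM$ define
\[
\gamma(t)=\int_t^1e^{-s}\int_t^s(5-m(s'))\ud s'\,\ud s\Big/\int_t^1e^{-s}\ud s.
\]
Elementary estimates give $1\le\gamma(0)\le5/2$ and $2\le\gamma(t)/(1-e^{t-1})\le4$. Hence $\gamma'=m-5+\gamma/(1-e^{t-1})\in[-3,0]$.

A player has type $n$ with probability $2^{-n}$, and then $X_0=x_n+\gamma(0)$. Independently, $Y_{0-}$ is Bernoulli$(1/2)$. The proof of Theorem \ref{thm:ex} uses $\sigma_0>0$ only through \eqref{eq:mom}, which holds here with $w=\sqrt{1+x^2}$. Since $\gamma(0)$ is continuous in $m$, that proof also works with this $m$-dependent initial state. We take a fixed point $m^*$ and the corresponding law $\nu$. The function $f$ is non-negative, bounded and Lipschitz, with $\partial_yf>0$ and $\partial_{xy}f=\psi'>0$. Each $h_z$ changes sign. So all the stated assumptions hold.

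\smallskip
{\em Step 2.} (The reflection rule). Write $N=N_n$. A price started below $x_n+4$ has negative drift, so it exceeds $x_n+9$ with probability at most $s_n^2$. By Doob's inequality its martingale part $O$ satisfies $\|\sup_t|O_t|\|_{L^2}\le3s_n$, whatever the interaction term.

Without noise $h_z(X_s)$ increases with $s$, so it is optimal to stop immediately or at time $1$. As $h_z$ is $1$-Lipschitz, for $|z-z_n|\le\ell_n$ and $|x-x_n|\le4$ we obtain
\begin{equation}\label{eq:det}
\big|v_z(t,x)-\psi_n(1-e^{t-1})(\beta(z)+\gamma(t)-x)^+\big|\le3s_n(1-e^{t-1}).
\end{equation}

Consider a player of type $n$ with $Y_{0-}=0$, in a game of any size. For $z=z_n-1/N$, on the box of Lemma \ref{lem:bar} with centre $X_0$ and $\varrho=N^{-2}$, we have $h_z\le-\psi_n$. By \eqref{eq:det} we also have $v_z\le3s_n=\psi_n\varrho^2/12$ there. So $c(0,X_0)\ge z_n-1/N$.

The event $\{\sup_t|O_t|\le N^{-2}/2\}$ has probability at least $1-N^{-4}$. On it $X_t\le x_n+\gamma(t)+N^{-2}/2$, because the drift is at most $-4\le\gamma'$. For $z=z_n+1/N$, \eqref{eq:det} and monotonicity in $x$ then give $v_z(t,X_t)>0$ for all $t<1$. Therefore
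\begin{equation}\label{eq:flat}
\sup_{t<1}|\eta_t(X,0)-z_n|\le1/N\quad\text{with probability at least }1-N^{-4}.
\end{equation}

\smallskip
{\em Step 3.} (The deviation). Consider the maximal solution of the reflection profile with $N=N_n$ players. Let $\Omega_n$ be the event that player 1 has type $n$ and $Y^1_{0-}=0$, and let $I=\sum_{j\ge2}Y^j_{0-}$. On $\Omega_n$ she deviates to the constant capacity $z_n+\iota\ell_n$, where $\iota=\pm1$ is a function of $I$. The opponents keep their control processes.

Integration by parts gives $F=\int_0^1e^{-t}(f(X_t,Y_t)-Y_t)\ud t+Y_{0-}-e^{-1}$. Given $\Omega_n$, her price both before and after the deviation is within $C/N$ in $L^1$ of
\[
\bar X_t=x_n+\gamma(0)+\int_0^t(M_s-5)\ud s\in[x_n-9,x_n+9].
\]
Put $\mu(i)=\E[\int_0^1e^{-t}(\bar X_t-x_n)\ud t\,|\,\Omega_n,I=i]$ and choose $\iota$ to be the sign of $\mu(I)$. By \eqref{eq:flat} and the definition of $f$, her gain given $\Omega_n$ is at least
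\[
\ell_n\psi_n\,\E|\mu(I)|-C/N,
\]
with an absolute constant $C$.

By \eqref{eq:flat}, an opponent of any type who starts at capacity zero stays below $1/2$ with probability at least $1/2$. The monotonicity in Lemma \ref{lem:wp} therefore gives $\mu(i+1)-\mu(i)\ge\kappa/N$, with an absolute $\kappa>0$. If $I'$ is an independent copy of $I$, then
\[
\E|\mu(I)|\ge\tfrac12\E|\mu(I)-\mu(I')|\ge\frac\kappa{2N}\E|I-I'|\ge\kappa'N^{-1/2},
\]
where $\kappa'>0$ is again absolute. Hence
\[
\eps^{\rm ol}_{N_n}\ge2^{-n-1}\big(\kappa'\ell_n\psi_nN_n^{-1/2}-C/N_n\big).
\]
We choose $N_n$ so large that this exceeds $N_n^{-1/2}/\log N_n$.
\end{proof}

\end{document}
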